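# Feedback Vertex Sets under Finitely Many Forbidden Subgraphs: When Degree Four Can Be Simulated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many problems that are NP-complete on subcubic graphs have been classified on $\mathcal H$-subgraph-free graphs for every finite set $\mathcal H$. For problems that are tractable on subcubic graphs, the known classifications concern one forbidden graph. We prove a complete dichotomy, for every finite set $\mathcal H$ of connected graphs, for the version of Feedback Vertex Set in which the input may declare vertices undeletable. The problem is NP-complete if the class contains a gadget that behaves like a vertex of degree 4. In every other case it is solvable in polynomial time, by a reduction to weighted matroid parity. We prove the corresponding dichotomy for ordinary Feedback Vertex Set whenever no graph in $\mathcal H$ has two vertices that each carry two pendant paths. Tractability can depend on the interaction of several members of $\mathcal H$.

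## 1 Introduction

Let $\mathcal H$ be a set of graphs. A graph is *$\mathcal H$-subgraph-free* if none of its subgraphs is isomorphic to a member of $\mathcal H$. The framework of Johnson et al. [9] classifies, for every finite $\mathcal H$, each problem that

- **C1.** is polynomial-time solvable on graphs of bounded treewidth,
- **C2.** is NP-complete on subcubic graphs, and
- **C3.** remains so under edge subdivision.

Such a *C123-problem* is polynomial-time solvable if some member of $\mathcal H$ is a disjoint union of paths and subdivided claws, and NP-complete otherwise.

A *C13-problem* satisfies C1 but is tractable on subcubic graphs. Johnson, Martin, Pandey, Paulusma, Smith and van Leeuwen [10] began the study of these problems with a full dichotomy as their goal, and obtained partial classifications for one connected forbidden graph. Their leading example is Feedback Vertex Set, which is polynomial-time solvable on subcubic graphs [17] and NP-complete on graphs of maximum degree 4 [16].

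Write $S_{a,b,c,d}$ for the subdivided star with legs of lengths $a,b,c,d$. In [10], Feedback Vertex Set was shown to be polynomial-time solvable on $S_{1,1,r,r}$-subgraph-free graphs, and NP-complete on $S_{2,2,2,2}$-subgraph-free graphs of maximum degree 4. Eagling-Vose et al. [5] extended the algorithm to $S_{1,r,r,r}$. Both algorithms reduce to graphs that are subcubic or have bounded treedepth. As far as we know, no C13-problem has been classified for finite sets of forbidden graphs. We ask:

*Does a dichotomy survive for finite sets of forbidden subgraphs, and what separates the easy sets from the hard ones?*

In a *marked graph*, every vertex is *deletable* or *undeletable*. The graph is *plain* if all its vertices are deletable. Marks play no role in subgraph containment. A *solution* of a marked graph $G$ is a set $S$ of deletable vertices such that $G-S$ is a forest. We write $\mathrm{opt}(G)$ for the minimum size of a solution, or $\infty$ if there is none.

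**Restricted Feedback Vertex Set** asks, given a marked graph $G$ and an integer $k$, whether $\mathrm{opt}(G)\le k$. Undeletable vertices are familiar from iterative compression, and this problem is also C13 (see [1, 3] and Lemma 12). **Feedback Vertex Set** is its restriction to plain graphs.

### 1.1 Our Results

Throughout, $\mathcal H$ is a finite set of connected graphs, each with at most $h$ vertices, where $h\ge3$.

**Definition 1.** A *quad* is a marked graph $K$ with $\mathrm{opt}(K)<\infty$ and four distinguished vertices of degree 1, its *terminals*, such that:

- **(Q1)** for every solution $S$ of size $\mathrm{opt}(K)$, all four terminals lie in one component of $K-S$;
- **(Q2)** for some solution $S$ of size $\mathrm{opt}(K)+1$, no two terminals lie in one component of $K-S$.

Let $K^+$ be obtained by attaching a new path of length $h$ to each terminal. We say that $\mathcal H$ *admits* $K$ if $K^+$ is $\mathcal H$-subgraph-free.

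The simplest quad is the plain star $K_{1,4}$. Another is the plain diamond $K_4-e$ with two terminals attached to each of its two vertices of degree 2. For this quad, $K^+$ has maximum degree 4 and contains no $S_{2,2,2,2}$. Our main result says that simulating a vertex of degree 4 in this way is the only source of hardness.

**Theorem 2.** *Let $\mathcal H$ be a finite set of connected graphs. On $\mathcal H$-subgraph-free graphs, Restricted Feedback Vertex Set is NP-complete if $\mathcal H$ admits a quad, and polynomial-time solvable otherwise.*

A *pendant path* is a path that ends in a vertex of degree 1 and whose inner vertices have degree 2. A *fork* is a vertex of degree at least 3 at which two pendant paths start. Every subdivided star has at most one fork, and so does every graph with at most three vertices of degree 1.

**Theorem 3.** *Let $\mathcal H$ be a finite set of connected graphs, each with at most one fork. On $\mathcal H$-subgraph-free graphs, Feedback Vertex Set is NP-complete if $\mathcal H$ admits a plain quad, and polynomial-time solvable otherwise.*

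For a C123-problem, a finite set is tractable only if one of its members is. This fails here.

**Proposition 4.** *Let $\mathcal H=\{K_{1,5},S_{2,2,2,2},C_4\}$. Feedback Vertex Set is polynomial-time solvable on $\mathcal H$-subgraph-free graphs, and NP-complete on $\mathcal H'$-subgraph-free graphs for every proper subset $\mathcal H'$ of $\mathcal H$.*

### 1.2 State-of-the-Art Summary

For every finite set of connected graphs, the restricted problem is now classified. The ordinary problem is polynomial-time solvable if no quad is admitted (Theorem 2) and NP-complete if a plain quad is admitted (Theorem 17). Our results leave it open only for sets that contain a graph with at least two forks and admit a quad but no plain quad.

The proof has three parts. We first reduce to graphs in which every separation of order at most 3 has a small side. We show that these are subcubic networks of bounded-size pieces. Finally, either every piece can be expressed by matroid parity, or some piece yields a quad.

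Several ideas come from earlier work. The reduction is an instance of recursive understanding [4, 11, 12], with replacements in the style of [2]. Cographic matroid parity was applied to feedback vertex sets by Ueno, Kajitani and Gotoh [17], and with undeletable vertices by Cao, Chen and Liu [3]. Our analysis of pieces with three connections is modelled on Feder's [6] use of delta-matroids for constraints with two occurrences per variable.

## 2 Unbreakable Graphs Excluding a Subdivided Star: Structure

Put $r=h+1$. For a vertex set $Z$, let $N(Z)$ be the set of its neighbours outside $Z$, and let $N[Z]=Z\cup N(Z)$. A *$k$-fan* from $v$ to a set $\Omega$ consists of $k$ paths from $v$ to $\Omega$ that share only $v$.

Besides Menger's theorem we use three standard facts.

- The sets that can be joined to a fixed set by disjoint paths are the independent sets of a matroid [13].
- A family of disjoint paths between two sets that is not of maximum size can be replaced by a family with one more path, in which all the old first and last vertices are still first and last vertices [13].
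- Subsets $A_1,\dots,A_k$ of a matroid have distinct representatives forming an independent set if, for all $j$, the union of any $j$ of them has rank at least $j$ (Rado's theorem [15]).

Fix an integer $q$. A graph $G$ is *$q$-unbreakable* if every set $Z$ with $|N(Z)|\le3$ satisfies $|Z|\le q$ or $|V(G)\setminus N[Z]|\le q$. A set $Z$ is *small* if $|Z|\le q$ and $|N(Z)|\le3$.

**Lemma 5.** *Let $G$ be $q$-unbreakable, and let $Y$ and $\Omega$ be disjoint vertex sets with $|\Omega|>q+3$. If no small set contains $Y$, then $G-Y$ has four disjoint paths from $N(Y)$ to $\Omega$.*

*Proof.* Otherwise some set $U\subseteq V(G)\setminus Y$ of at most three vertices meets all such paths. Let $Z$ be the union of the components of $G-U$ that meet $Y$. Then $N(Z)\subseteq U$ and $Z\cap\Omega=\emptyset$. So more than $q$ vertices lie outside $N[Z]$, and $Z$ is small. ∎

**Lemma 6.** *There is an integer $m=m(q,r)$ with the following property. If a $q$-unbreakable graph has a path on $m$ vertices and no subgraph $S_{r,r,r,r}$, then each of its vertices lies in a small set.*

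*Proof.* Put $p=8r+6$. Choose $m$ so that the path splits into $p^{r+1}$ disjoint subpaths, called *segments*, each with at least $\max(2r+1,q+4)$ vertices. Fix a vertex $u$.

Suppose every segment has a vertex within distance $r$ of $u$, and choose one from each. Take the smallest subtree of a breadth-first search tree rooted at $u$ that contains $u$ and the chosen vertices. It has depth at most $r$, so some vertex $v$ has at least $p$ children. Hence there are $p$ paths of length at most $r$ that start at $v$, share only $v$, and end in distinct segments. Discard the path, if any, whose segment contains $v$.

Say that two remaining paths *conflict* if one meets the segment of the other. Each path meets at most $r$ of these segments, so the conflict graph is $2r$-degenerate and has an independent set of size 4. Follow each of these four paths until it first meets its segment, and continue for $r$ edges along the segment. This gives $S_{r,r,r,r}$, a contradiction.

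So some segment $\Omega$ is at distance more than $r$ from $u$. If $u$ lay in no small set, Lemma 5 would give a 4-fan from $u$ to $\Omega$, and again $S_{r,r,r,r}$. ∎

If every vertex lies in a small set, the maximum degree is at most $q+2$. Put $d=q+6r+2$, and let $\Omega(Y)$ be the set of vertices at distance more than $d$ from $Y$. Choose $n_0>3q+3$ so that, in every graph of maximum degree at most $q+2$ on at least $n_0$ vertices, $|\Omega(Y)|>q+3$ whenever $|Y|\le q+3$.

Call $G$ *tame* if it is connected, $q$-unbreakable and $\mathcal H$-subgraph-free, has at least $n_0$ vertices, and each of its vertices lies in a small set. For the rest of this section, $G$ is tame. Two facts are immediate.

- **(F1)** The union of two small sets is small if it has at most three neighbours.
- **(F2)** If $v$ has a $k$-fan to vertices at distance more than $q$ from $v$, then every small set containing $v$ has at least $k$ neighbours. In particular, $k\le3$.

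**Lemma 7.** *Let $Z$ be a maximal small set with $N(Z)=\{t_1,t_2,t_3\}$. Put $\Omega=\Omega(N[Z])$ and $N_i=N(t_i)\setminus N[Z]$. The following hold in $G-N[Z]$.*

*(a) For each nonempty $I\subseteq\{1,2,3\}$, there are $|I|+1$ disjoint paths from $\bigcup_{i\in I}N_i$ to $\Omega$.*

*(b) For each $i$, there are four disjoint paths to $\Omega$, two starting in $N_i$ and one in each of the other two sets $N_j$.*

*Proof.* By maximality, Lemma 5 applies to $Y=Z\cup\{t_i:i\in I\}$. At most $3-|I|$ of its four paths contain a vertex $t_j$, and the others prove (a). Part (b) follows from Rado's theorem applied to $N_1,N_2,N_3$ and a second copy of $N_i$. ∎

A small set is *thin* if it has at most two neighbours. A *node* is a vertex that lies in no thin set.

**Lemma 8.** *Every component of the subgraph induced by the non-nodes is thin. Every node lies in a unique maximal small set, and this set has three neighbours, all of which are nodes.*

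*Proof.* The components of a thin set are thin, so every non-node lies in a maximal connected thin set $Y$. We show that $N(Y)$ consists of nodes. Suppose $y\in N(Y)$ lies in a connected thin set $Y'$. By maximality $Y\not\subseteq Y'$. As $Y\cup\{y\}$ is connected, $Y$ contains a vertex of $N(Y')$. Hence $Y\cup Y'$ is connected and has at most two neighbours. By (F1), this contradicts maximality.

If small sets $Z$ and $Z'$ contain a node $v$, then $|N(Z\cap Z')|\ge3$. Since
$$|N(Z\cup Z')|+|N(Z\cap Z')|\le |N(Z)|+|N(Z')|,$$
their union is small. So $v$ lies in a unique maximal small set $Z$.

The component of $G[Z]$ containing $v$ is not thin. So $Z$ has three neighbours $t_1,t_2,t_3$, each adjacent to this component. A path from $t_i$ through this component to another $t_j$, together with Lemma 7(b), gives a 3-fan from $t_i$ to $\Omega(N[Z])$. By (F2), $t_i$ is a node. ∎

The nodes in one maximal small set form a *cluster*, and the clusters partition the nodes. Below, $W$ ranges over the components of the subgraph induced by the non-nodes.

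The *cluster graph* $G_C$ of a cluster $C$ is induced by $C$ and all $W$ with $N(W)\subseteq C$. Let $x$ and $y$ be nodes in different clusters. Take the edge $xy$, if present, and all $W$ with $N(W)=\{x,y\}$, together with their edges to $x$ and $y$. If this graph is nonempty, it is a *wire* with *ends* $x$ and $y$.

The cluster graphs are vertex-disjoint, and the cluster graphs and wires partition $E(G)$. A wire meets the rest of $G$ only in its ends. A *wire of $C$* is a wire with an end in $C$.

**Theorem 9.** *Let $C$ be the cluster of the maximal small set $Z$.*

*(a) We have $V(G_C)\subseteq Z$. Each wire of $C$ has one end in $N(Z)$ and all its other vertices in $Z$. Different wires of $C$ have different ends in $N(Z)$, so $C$ has at most three wires.*

*(b) For every wire $L$ with ends $x$ and $y$, there are four paths of length at least $r$, two starting at $x$ and two at $y$, that avoid $L$ and each other apart from their first vertices.*

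*Proof.* (a) The set $N(Z)=\{t_1,t_2,t_3\}$ consists of nodes, so each $W$ with a neighbour in $C$ lies in $Z$. This proves the first two assertions.

Suppose two wires of $C$ end in $t_1$. A 2-fan from $t_1$ to $\{t_2,t_3\}$ in $G[N[Z]]$ would extend by Lemma 7(b) to a 4-fan, contrary to (F2). So some vertex $z\ne t_1$ meets all paths from $t_1$ to $\{t_2,t_3\}$ in $G[N[Z]]$. The two wires share only $t_1$, so one of them avoids $z$. Let $x$ be its end in $C$.

The component $Y$ of $G[N[Z]]-\{t_1,z\}$ containing $x$ contains neither $t_2$ nor $t_3$. Hence $Y\subseteq Z$ and $N(Y)\subseteq\{t_1,z\}$. So the node $x$ lies in a thin set, a contradiction.

(b) No small set contains both $x$ and $y$. By Lemma 5, there are four disjoint paths from $N(V(L))$ to $\Omega(V(L))$ outside $L$. Extend each by an edge to $x$ or $y$. If three of them started at the same end, that end would have a 4-fan, with the fourth path running through $L$ if necessary. This contradicts (F2). ∎

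The last lemma of this section will let us test independently which of $t_1,t_2,t_3$ have been deleted. A *leg* of a forest is a path on $r$ vertices that ends in a leaf and whose vertices all have degree at most 2 in the forest.

**Lemma 10.** *In the setting of Lemma 7, $G-Z$ contains a forest $T$ in which $t_1,t_2,t_3$ are pairwise non-adjacent and have degree 2, and in which every component of $T-\{t_1,t_2,t_3\}$ contains a leg of $T$.*

*Proof.* Call these components *branches*. We first construct such a forest in which each branch contains a vertex of $\Omega$ instead of a leg. All paths are taken in $G-N[Z]$, and a path to a set meets that set only in its last vertex.

By Lemma 7(b), there are disjoint paths $A_1,A_1',A_2,A_3$ to $\Omega$ from $N_1,N_1,N_2,N_3$, respectively. Let $T_1$ be the path formed by $A_1$, $t_1$ and $A_1'$. Put $U=V(A_1)\cup V(A_1')$.

By Lemma 7(a), there are three disjoint paths from $N_2\cup N_3$ to $\Omega\cup U$. Choose them so that their first and last vertices include those of $A_2$ and $A_3$. Then at most one of them ends in $U$. By symmetry, we may assume that two of them, $B_2$ and $B_2'$, start in $N_2$, and that the third, $B_3$, starts in $N_3$. Adding $t_2$, $B_2$ and $B_2'$ to $T_1$ gives a forest $T_2$.

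Put $U'=\Omega\cup(V(T_2)\setminus\{t_1,t_2\})$. Partition $U'$ into *classes*: one for each component of $T_2$, and a singleton for each remaining vertex of $\Omega$. Consider the matroid on $U'$ whose independent sets are the sets of last vertices of disjoint paths from $N_3$ to $U'$. It has rank at least 2 by Lemma 7(a). Its non-loop elements occur in at least two classes:

- If $B_3$ ends outside $U$, its last vertex is a non-loop that forms a class by itself, and there is another non-loop.
- If $B_3$ ends in $U$, then $T_1$ is a component of $T_2$. The last vertex of $B_3$ and the first vertex of $U'$ on $A_3$ are non-loops in different classes.

Take non-loops from two different classes. If they are parallel, take a non-loop not parallel to them and pair it with one of the two that lies outside its class. In either case we get an independent pair that meets two classes. Adding $t_3$ and the two corresponding paths to $T_2$ gives a forest in which every branch meets $\Omega$.

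Now allow each branch to contain either a leg or a vertex of $\Omega$. Among all such forests, choose $T$ with the fewest edges, and discard any branch not adjacent to some $t_i$. Suppose a branch has no leg. Then it contains some $\omega\in\Omega$, and by minimality it contains no other leaf of $T$. Together with its edges to the $t_i$, it forms a tree with at most four leaves, and hence at most two vertices of degree more than 2.

A path in this tree from some $t_i$ to $\omega$ has at least $d\ge6r+2$ inner vertices. So it has $2r$ consecutive vertices of degree 2. Deleting the middle edge among them creates a leg on both sides, contrary to minimality. ∎

## 3 Graphs Excluding a Subdivided Star: Algorithms

The arguments of this section apply both to marked graphs and to the *plain setting*, in which all marked graphs, including auxiliary ones, are plain. We may assume that the undeletable vertices of the input induce a forest, since otherwise $\mathrm{opt}=\infty$.

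### 3.1 Deleting Pairs of Edges

**Theorem 11** (Iwata and Kobayashi [8]). *Let the columns of a matrix over $\mathrm{GF}(2)$ be partitioned into weighted pairs. In polynomial time one can find a minimum-weight set of pairs whose columns form a basis of the column space, or determine that none exists.*

An instance of **Pair Deletion** is a multigraph $M$, possibly with loops, and a list of *moves*. Each move is a set of one or two edges and has a non-negative integer cost. The task is to find a cheapest set of moves whose union meets every cycle. We say that a set of moves *covers* the edges in its union.

**Lemma 12.** *Pair Deletion is polynomial-time solvable.*

*Proof.* Represent the cographic matroid of $M$ over $\mathrm{GF}(2)$, by a matrix of full row rank. An edge set meets every cycle exactly when it spans this matroid, so we may assume that the union of all moves spans it. Add each edge of a two-edge move as a one-edge move of the same cost. The optimum is then the minimum cost of a set of moves that partitions a basis.

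Each two-edge move gives a pair of columns. For each one-edge move, add a new coordinate and pair the column of the edge with the new unit vector. Add one more coordinate if the total dimension is odd. Finally, add a pair of weight 0 for every two new unit vectors. A set of moves that partitions a basis leaves an even number of new unit vectors unused, and pairs of weight 0 supply them. Conversely, every basis made of pairs arises in this way. Apply Theorem 11. ∎

A *table* on a set $E$ of edges is a non-decreasing function $g:2^E\to\mathbb Z\cup\{\infty\}$ with $g(\emptyset)$ finite. An *implementation* of $g$ consists of some new loops, and some moves using only these loops and $E$, with the following property. There is a constant $\kappa$ such that, for each $X\subseteq E$, the cheapest way to cover $X$ and all the new loops costs $g(X)+\kappa$.

A table is *gradual* if adding one element always raises its value by 0 or 1. The *reflection* of a gradual table $g$ in $I\subseteq E$ is
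$$g^I(X)=g(X\mathbin{\triangle} I)+|X\cap I|.$$
Checking one element at a time shows that $g^I$ is gradual and that $(g^I)^J=g^{I\triangle J}+|I\cap J|$. A gradual table on three elements is *hard* if some reflection satisfies
$$g^I(X)=g^I(\emptyset)+1\qquad\text{for all }X\ne\emptyset. \tag{1}$$

**Lemma 13.** *Let $g$ be a table on a set $E$ of at most three edges.*

*(a) Suppose that $g(X)=g(E)$ whenever $|X|\ge2$, and that $g(X\cup X')$ is finite whenever $g(X)$ and $g(X')$ are. Then some table $g'\ge g$ that agrees with $g$ on all sets of size at most 2 has an implementation.*

*(b) If $|E|=3$ and $g$ is gradual but not hard, then $g$ has an implementation.*

*Proof.* We may assume $g(\emptyset)=0$.

(a) Let $\lambda$ exceed every finite value of $g$. Take one new loop $c$ and the following moves, omitting those of infinite cost:

- $\{c\}$, of cost $\lambda$;
- $\{c,e\}$, of cost $\lambda+g(\{e\})$, for each $e\in E$;
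- $\{e,e'\}$, of cost $g(E)$, for all distinct $e,e'\in E$.

If $g(\{e\})$ and $g(\{e'\})$ are finite, then so is $g(E)$. Hence using two moves that contain $c$ never helps to cover a set of size at most 2. Covering such a set $X$ and $c$ therefore costs exactly $\lambda+g(X)$, and covering three edges costs at least as much as covering two.

(b) Choose a maximal set $I$ with $g(I)=0$, and put $f=g^I$. Then $f(\emptyset)=0$ and $f$ has value 1 on every singleton.

If $f(E)=1$, then (1) holds. If $f$ has value 2 on $E$ and on all three pairs, then (1) holds for $f^E$. Both cases make $g$ hard. So either $f(E)=3$, or $f(E)=2$ and some pair has value 1. In both remaining cases, $f$ is implemented without loops by taking every singleton, and every pair of value 1, as a move of cost 1.

In these moves, replace each $e\in I$ by a new loop $c_e$, and add the move $\{c_e,e\}$ of cost 1. Suppose we use these last moves for exactly the edges of $J\subseteq I$. To cover $X$ we need $J\supseteq X\cap I$, and the cheapest total cost is
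$$|J|+f\big((I\setminus J)\cup(X\setminus I)\big)=|I|+g\big(J\cup(X\setminus I)\big).$$
The minimum over $J$ is $|I|+g(X)$. ∎

### 3.2 Tame Graphs

Let $L$ be a wire with ends $x$ and $y$. For a set $D$ of deletable ends, put $a_L(D)=\mathrm{opt}(L-D)$. Adding an end to $D$ lowers $a_L$ by 0 or 1. A set *cuts* $L$ if it meets every $x$–$y$ path of $L$. The wire is *closed* if some minimum solution of $L$ cuts it, and *open* otherwise.

Suppose $L$ is open. If $x$ is deletable, then $a_L(\{x\})=\mathrm{opt}(L)$. Otherwise $x$, together with a minimum solution of $L-x$, would be a minimum solution that cuts $L$. The same holds for $y$. We call $L$ **bad** if both ends are deletable and $a_L(\{x,y\})=\mathrm{opt}(L)-1$. If $L$ is not bad, then $a_L$ is constant.

A minimum solution of an open wire leaves exactly one $x$–$y$ path. If this path has a deletable vertex, then a solution of size $\mathrm{opt}(L)+1$ cuts $L$, and we call $L$ *cuttable*. Otherwise no solution cuts $L$.

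Suppose $L$ is closed. Then, for every $D$, some minimum solution of $L-D$ leaves no $x$–$y$ path. The function $a_L$ has one of the following three forms, where $[\cdot]$ denotes an indicator.

- $a_L(D)=\mathrm{opt}(L)-\sum_{z\in D}\beta_{L,z}$ with each $\beta_{L,z}\in\{0,1\}$. We call $L$ *additive*.
- Both ends are deletable and $a_L(D)=\text{const}+[D=\emptyset]$. We call $L$ an *or-wire*.
- Both ends are deletable and $a_L(D)=\text{const}+[D\ne\{x,y\}]$. We call $L$ an *and-wire*.

Or-wires and and-wires are *coupled*.

Let $C$ be a cluster with three coupled wires, whose ends in $C$ are $x_1,x_2,x_3$. These ends need not be distinct. For $X\subseteq\{1,2,3\}$, let $g_C(X)$ be the minimum size of a solution of $G_C$ containing $\{x_i:i\in X\}$. This table is gradual. We call $C$ **bad** if $g_C$ is hard. No other cluster is bad.

**Theorem 14.** *For fixed $q$, one can compute $\mathrm{opt}(G)$ in polynomial time for tame graphs $G$ with no bad wire and no bad cluster.*

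*Proof.* We find all clusters and wires by listing the small sets. Cluster graphs and wires have at most $q+1$ vertices, so we can compute all their tables by brute force.

We build an instance $M$ of Pair Deletion, starting with a vertex $v_C$ for each cluster $C$. Let $L$ be a wire between clusters $C$ and $C'$.

- If $L$ is open, join $v_C$ to $v_{C'}$ by a path with three edges $e_{C,L}$, $m_L$, $e_{C',L}$. If $L$ is cuttable, add the move $\{m_L\}$ of cost 1.
- If $L$ is coupled, add two loops $e_{C,L}$ and $e_{C',L}$, one for each end. Give them the table $g_L(X)=a_L(D)$, where $D$ is the set of ends whose loops are not in $X$.

The *ports* of $C$ are its loops $e_{C,L}$, together with all three of its other edges $e_{C,L}$ if $C$ has three open wires, or one of the two if it has exactly two.

Let $x$ be the end of $L$ in $C$. A solution $S$ of $G_C$ *serves* the port $e_{C,L}$ if $x\in S$, or if $L$ is open and the component of $G_C-S$ containing $x$ contains no end of another open wire. The *price* of $S$ is $|S|$ minus the sum of $\beta_{L,z}$ over all additive wires $L$ and all their ends $z\in S$. Let $g_C(X)$ be the minimum price of a solution that serves all ports in $X$. For three coupled wires, this agrees with the earlier definition.

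A cluster has three ports only if its wires are all coupled or all open. In the first case, Lemma 13(b) applies. In the second, a solution that serves two ports also serves the third. Also, the union of two solutions serves every port that either of them serves. So Lemma 13(a) applies to all remaining tables.

Add all these implementations to $M$, with constants $\kappa_C$ and $\kappa_L$. The *adjusted cost* of a set of moves is its cost, minus all these constants, plus $\mathrm{opt}(L)$ for each open or additive wire $L$. We show that the minimum adjusted cost of a feasible set of moves is $\mathrm{opt}(G)$.

**From solutions to moves.** Let $S$ be a solution of $G$. We use each implementation to cover its new loops and the following edges, as cheaply as possible.

- For a cluster $C$, cover the ports served by $S\cap V(G_C)$. If these are the ports of three open wires, cover only two of them.
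- For a coupled wire, cover the loops of the ends that are not in $S$.

Also buy $m_L$ for each open wire that is cut by $S$ although neither end is in $S$.

If $D$ is the set of ends of $L$ in $S$, then $S$ has at least $a_L(D)$ other vertices in $L$. It has at least $\mathrm{opt}(L)+1$ if $m_L$ was bought. Hence the adjusted cost is at most $|S|$.

All loops are covered. An uncovered cycle of $M$ would pass through each of its vertices $v_C$ along two wires whose ends are joined in $G_C-S$. None of these wires is cut, because their ends survive and their middle edges were not bought. So the cycle would lift to a cycle of $G-S$, which is impossible.

**From moves to solutions.** Take a feasible set of moves. Let $X_C$ be the set of ports covered by the moves of $C$, and $X_L$ the set of loops $e_{C,L},e_{C',L}$ covered by the moves of a coupled wire $L$. These moves cost at least $g_C(X_C)+\kappa_C$ and $g_L(X_L)+\kappa_L$, respectively.

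Choose a solution of each $G_C$ that serves $X_C$ at price $g_C(X_C)$. For each wire $L$, let $D$ be the set of its ends deleted by these solutions. Add a minimum solution of $L-D$, chosen to leave no path between the ends if $L$ is closed. If $m_L$ was bought, add instead a solution of size $\mathrm{opt}(L)+1$ that cuts $L$.

For a coupled wire, each loop outside $X_L$ is covered by its cluster, so the corresponding end is in $D$. Thus $a_L(D)\le g_L(X_L)$. It follows that the union $S$ of all chosen sets has size at most the adjusted cost.

A cycle of $G-S$ cannot lie within one cluster graph or wire. So it traverses some wires from end to end, and these are open with $m_L$ uncovered. Whenever it crosses a cluster graph, it joins the ends of two open wires, so neither corresponding edge $e_{C,L}$ is covered. It therefore gives a closed trail of uncovered edges in $M$, a contradiction. Hence $S$ is a solution, and Lemma 12 completes the proof. ∎

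### 3.3 Reduction to Tame Graphs

A *part* is an $\mathcal H$-subgraph-free marked graph $A$ with $\mathrm{opt}(A)<\infty$ and an ordered *boundary* $\partial$ of at most three vertices. Put $s=3r+4$.

A *test* for $A$ is a pair $(D,F)$. Here $D\subseteq\partial$ is a set of deletable vertices. The graph $F$ is a marked forest on at most $s$ vertices that meets $A$ exactly in $\partial\setminus D$ and has no edge between boundary vertices. The test is *valid* if $(A-D)\cup F$ is $\mathcal H$-subgraph-free. Its *value* is
$$\mathrm{opt}\big((A-D)\cup F\big)-\mathrm{opt}(A).$$
The value is at least $-3$. If it is finite, it is at most 2, because the union of two forests sharing at most three vertices has cycle rank at most 2.

The *type* of $A$ records:

- the size and the marks of $\partial$;
- all subgraphs of $A$ that contain $\partial$ and at most $h$ other vertices, up to isomorphisms fixing $\partial$;
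- the values of all valid tests.

There are finitely many types. The first two items determine which tests are valid.

**Lemma 15.** *Let $A$ and $A'$ be parts of the same type with boundary $\partial$. Let $B$ be a marked graph that meets each of them exactly in $\partial$ and has no edge inside $\partial$. If $G=A\cup B$ is $\mathcal H$-subgraph-free, then so is $G'=A'\cup B$, and*
$$\mathrm{opt}(G)-\mathrm{opt}(A)=\mathrm{opt}(G')-\mathrm{opt}(A').$$

*Proof.* The first assertion follows from the second item of the type. For the other, note that $\mathrm{opt}(G)$ is the minimum of $|S|+\mathrm{opt}(G-S)$ over all solutions $S$ of $B$, and likewise for $G'$. Fix such an $S$ and put $D=S\cap\partial$.

In the forest $B-S$, repeatedly delete non-boundary vertices of degree at most 1. What remains consists of the surviving boundary vertices, at most one other vertex of degree 3, and at most three paths between these vertices. Shorten each path with more than $r$ inner vertices to one with exactly $r$, keeping a deletable inner vertex if there was one. Call the result $F$.

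These operations change neither $\mathrm{opt}(G-S)$ nor $\mathrm{opt}(G'-S)$. They create no member of $\mathcal H$, since a subgraph on at most $h$ vertices misses an inner vertex of every shortened path. So $(D,F)$ is a valid test. Its value equals both $\mathrm{opt}(G-S)-\mathrm{opt}(A)$ and $\mathrm{opt}(G'-S)-\mathrm{opt}(A')$. ∎

Fix one representative part of each type that occurs. From now on, let $q$ be at least $3s$ and at least twice the order of every representative. This constant depends only on $\mathcal H$.

**Theorem 16.** *Suppose $\mathcal H$ does not admit $K_{1,4}$. If $\mathrm{opt}$ can be computed in polynomial time on tame graphs, then it can be computed in polynomial time on all $\mathcal H$-subgraph-free graphs.*

*Proof.* Let $G$ have $n$ vertices. We use brute force if $n<n_0$, and we treat components separately. By trying all sets of at most three vertices and grouping the components left by their removal, we can check in polynomial time whether $G$ is $q$-unbreakable.

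Suppose it is. If $G$ has no path on $m$ vertices, where $m$ is given by Lemma 6, then it has bounded treewidth and we use [1]. Otherwise we apply Lemma 6. As $\mathcal H$ does not admit $K_{1,4}$, the graph $G$ has no subgraph $S_{r,r,r,r}$, and so $G$ is tame.

Suppose it is not. Then we find a set $Z$ with $|N(Z)|\le3$ and $q<z\le n/2$, where $z=|Z|$. Let $A=G[N[Z]]$, with boundary $N(Z)$. We compute $\mathrm{opt}(A)$ and the type of $A$ by one recursive call for each valid test. This takes at most $c$ calls, for a constant $c$, on $\mathcal H$-subgraph-free graphs with at most $z+s\le4z/3$ vertices.

Replace $A$ by its representative, and recurse on the resulting graph, which has at most $n-z/2$ vertices. Lemma 15 then gives $\mathrm{opt}(G)$.

Let the non-recursive work be $O(n^b)$. Choose $\gamma\ge b+1$ with $\frac43c\,(\frac23)^{\gamma-1}\le\frac14$. Then
$$c(4z/3)^\gamma+(n-z/2)^\gamma\le n^\gamma-\tfrac14zn^{\gamma-1}.$$
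By induction, the running time is $O(n^\gamma)$. Splitting into components satisfies the same bound. ∎

## 4 Simulating a Vertex of Degree Four: Hardness

**Theorem 17.** *If $\mathcal H$ admits a quad $K$, then Restricted Feedback Vertex Set is NP-complete on $\mathcal H$-subgraph-free graphs. If $K$ is plain, then so is Feedback Vertex Set.*

*Proof.* Both problems are in NP. We reduce from Feedback Vertex Set on graphs $J$ of maximum degree at most 4 [16].

Take a copy $K_v$ of $K$ for each $v\in V(J)$. For each edge $uv$, join an unused terminal of $K_u$ to an unused terminal of $K_v$ by a new path with $h$ deletable inner vertices. Call the result $G$. A connected subgraph of $G$ on at most $h$ vertices meets at most one copy, so it is isomorphic to a subgraph of $K^+$. Hence $G$ is $\mathcal H$-subgraph-free. We claim that
$$\mathrm{opt}(G)=|V(J)|\,\mathrm{opt}(K)+\mathrm{opt}(J).$$

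Let $Y$ be a feedback vertex set of $J$. Use the solution of (Q2) in $K_v$ for $v\in Y$, and a minimum solution in every other copy. A surviving cycle would use connecting paths and cross only copies $K_v$ with $v\notin Y$. It would give a closed trail in $J-Y$, which is impossible.

Conversely, let $S$ be a solution of $G$. Assign the inner vertices of each connecting path to one of the two copies it joins. Let $Y$ be the set of $v$ such that $K_v$ and the vertices assigned to it contain more than $\mathrm{opt}(K)$ vertices of $S$. Then $|Y|\le|S|-|V(J)|\,\mathrm{opt}(K)$. For $v\notin Y$, the set $S$ restricts to a minimum solution of $K_v$ and avoids the assigned vertices. By (Q1), a cycle of $J-Y$ would lift to a cycle of $G-S$. So $Y$ is a feedback vertex set. ∎

It remains to show that the two obstructions to Theorem 14 yield quads.

**Lemma 18.** *If a tame graph $G$ has a bad wire, then $\mathcal H$ admits a quad. If $G$ is plain, then $\mathcal H$ admits a plain quad.*

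*Proof.* Let $L$ be a bad wire with ends $x$ and $y$. Obtain $K$ by attaching two deletable terminals to each end. By Theorem 9(b), $K^+$ is isomorphic to a subgraph of $G$.

The minimum solutions of $K$ are those of $L$. They leave an $x$–$y$ path because $L$ is open, which gives (Q1). A minimum solution of $L-\{x,y\}$ together with $x$ and $y$ has size $\mathrm{opt}(L)+1$, which gives (Q2). ∎

**Lemma 19.** *If a tame graph $G$ has a bad cluster, then $\mathcal H$ admits a quad. If $G$ is plain and each graph in $\mathcal H$ has at most one fork, then $\mathcal H$ admits a plain quad.*

*Proof.* Let $C$ be a bad cluster and $Z$ its maximal small set. By Theorem 9(a), its wires $L_1,L_2,L_3$ have ends $x_i\in C$ and $t_i$, where $N(Z)=\{t_1,t_2,t_3\}$. Let $P=G_C\cup L_1\cup L_2\cup L_3$.

For $X\subseteq\{1,2,3\}$, write $t_X=\{t_i:i\in X\}$, and define $x_X$ likewise. Let $f(X)$ be the minimum size of a solution of $P$ that contains $t_X$.

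**Claim 19.1.** *The table $f$ is hard. Each value $f(X)$ is attained by a solution that leaves no path in $P$ between two of the $t_i$.*

*Proof of the claim.* Every cycle of $P$ lies in $G_C$ or in one wire. Splitting a solution according to which of the $x_i$ it contains gives
$$f(X)=|X|+\min_{D\subseteq\{1,2,3\}}\Big(g_C(D)+\sum_{i=1}^3a_{L_i}\big(x_{D\cap\{i\}}\cup t_{X\cap\{i\}}\big)\Big).$$
The wires are closed, so the minimum is attained by a solution that cuts all three of them. This proves the second assertion.

Let $O$ be the set of indices of or-wires. Up to a constant, the $i$th summand is $[i\notin D\text{ and }i\notin X]$ if $i\in O$, and $[i\notin D\text{ or }i\notin X]$ otherwise. Since $g_C$ is gradual, it is optimal to put $i$ in $D$ exactly when this lowers the $i$th summand. This gives $D=X\mathbin{\triangle} O$, and hence $f=g_C^O+\text{const}$. So $f$ is hard. ◁

Choose $R\subseteq\{1,2,3\}$ such that $f^R$ satisfies (1), and let $\bar R$ be its complement.

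We next choose a forest $T$ that meets $P$ exactly in $t_1,t_2,t_3$. For the first assertion of the lemma, take $T$ from Lemma 10. Then $P\cup T\subseteq G$.

For the second assertion, let $T$ consist of three new disjoint paths on $2r+1$ vertices, with middle vertices $t_1,t_2,t_3$. Then $P\cup T$ is also $\mathcal H$-subgraph-free. Indeed, a connected subgraph that uses both edges of $T$ at two of the $t_i$ has two forks. Any other connected subgraph on at most $h$ vertices is isomorphic to a subgraph of $G$, by Lemma 7(b).

In both cases, extend $T$ to a graph $T^*$ as follows.

1. Extend one leg of each branch by a new path, called its *rail*.
2. Add new paths between rails, each joining two different components, until the graph is a tree.
3. For each $i\in R$, add a new path between the rails of the two branches adjacent to $t_i$. Choose an inner vertex $m_i$ of this path, and attach a new pendant path to $m_i$.

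Make the new paths long, and attach them at widely separated inner vertices. Then all new vertices have degree at most 3, and those of degree 3 are more than $h$ apart.

For $i\in R$, the path through $m_i$ closes a cycle $\Gamma_i$ with $t_i$, its two branches and their rails. This cycle meets $P$ only in $t_i$. The graph $T^*-t_R$ is a tree. The graph $T^*-t_{\bar R}-\{m_i:i\in R\}$ is a forest with $1+|\bar R|+|R|=4$ components. Each component contains the free end of a rail or of a pendant path from step 3. Choose one such end in each component as a terminal, and put $K=P\cup T^*$.

The vertices of $P$ keep their marks. For the first assertion, the vertices $t_i$ and $m_i$ are the only deletable vertices of $T^*$. For the second, all vertices are deletable, and the cycles $\Gamma_i$ are pairwise disjoint. In both cases, no two cycles $\Gamma_i$ share a deletable vertex.

**Claim 19.2.** *$K$ is a quad.*

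*Proof of the claim.* Take the solution of $P$ given by Claim 19.1 for $X=R$. It is a solution of $K$, since $T^*-t_R$ is a tree. So $\mathrm{opt}(K)\le f(R)=f^R(\emptyset)$.

Now let $S$ be any solution of $K$, and put $X=\{i:t_i\in S\}$. For each $i\in R\setminus X$, the set $S$ contains a vertex of $\Gamma_i$ outside $P$, and these vertices are distinct. Hence
$$|S|\ge f(X)+|R\setminus X|=f^R(X\mathbin{\triangle} R).$$
By (1), $\mathrm{opt}(K)=f(R)$, and every minimum solution has $X=R$. Such a solution already has $f(R)$ vertices in $P$, so it has none elsewhere. The tree $T^*-t_R$ therefore survives, which proves (Q1).

Finally, take the solution of Claim 19.1 for $X=\bar R$, and add $m_i$ for each $i\in R$. The result is a solution of $K$ that separates the terminals pairwise. Its size is
$$f(\bar R)+|R|=f^R(\{1,2,3\})=\mathrm{opt}(K)+1,$$
which proves (Q2). ◁

Consider a connected subgraph of $K^+$ on at most $h$ vertices. If it lies in $P\cup T$, it is not a member of $\mathcal H$. Otherwise it cannot reach past a leg of $T$, so it is a path or a subdivided claw. It is then isomorphic to a subgraph of the 3-fan at $t_1$ found in the proof of Lemma 8, and again it is not a member of $\mathcal H$. Thus $\mathcal H$ admits $K$. ∎

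## 5 Proofs of the Classifications

*Proof of Theorem 2.* If $\mathcal H$ admits a quad, apply Theorem 17. Otherwise it does not admit $K_{1,4}$, and by Lemmas 18 and 19 no tame graph has a bad wire or a bad cluster. Theorems 14 and 16 give a polynomial-time algorithm. ∎

*Proof of Theorem 3.* If $\mathcal H$ admits a plain quad, apply Theorem 17. Otherwise it does not admit $K_{1,4}$, and by the second assertions of Lemmas 18 and 19 no plain tame graph has a bad wire or a bad cluster. Apply Theorems 14 and 16 in the plain setting. There all tests and representatives are plain, so every recursive call is on a plain graph. ∎

*Proof of Proposition 4.* Without $S_{2,2,2,2}$, the set admits $K_{1,4}$. Without $C_4$, it admits the diamond quad of Section 1.1. In both cases, Theorem 17 applies.

Without $K_{1,5}$, we reduce from Vertex Cover on subcubic graphs of girth at least 5 [7, 14]. For each edge, add a new vertex adjacent to its two ends. The minimum size of a feedback vertex set of the new graph is the vertex cover number of the old one. The new graph has no $C_4$. It has no $S_{2,2,2,2}$, because the centre would be an original vertex and each leg would contain one of its at most three original neighbours.

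Now let $G$ be $\{K_{1,5},S_{2,2,2,2},C_4\}$-subgraph-free. We may assume that $G$ has minimum degree at least 2. Its triangles are edge-disjoint. Call a triangle *light* if it has a vertex of degree 2, and choose one such vertex as its *tip*.

Let $v$ have degree 4. If each neighbour of $v$ had a neighbour outside $N[v]$, these four vertices would be distinct, and we would find $S_{2,2,2,2}$. So some neighbour has none. As there is no $C_4$, that neighbour has degree 2, and $v$ lies in a light triangle.

Some minimum feedback vertex set contains no tip. A set without tips is a feedback vertex set exactly when it meets every light triangle and every cycle of the graph $G'$ obtained by deleting the edges of the light triangles. Add to $G'$ one loop for each light triangle. Deleting a vertex other than a tip then amounts to covering the loops of its light triangles and all but one of its edges in $G'$, if it has any. This is a set of at most two edges, so Lemma 12 applies. ∎

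## 6 Conclusions

We have classified a C13-problem on $\mathcal H$-subgraph-free graphs for all finite sets of connected graphs. The boundary between degree 3 and degree 4 persists throughout, once vertices of degree 4 are replaced by the gadgets that simulate them. Three questions remain.

First, can the condition on forks be removed from Theorem 3? It is used only in Lemma 19, and it is needed there only when $|R|\ge2$. In the forest of Lemma 10, two of the cycles $\Gamma_i$ may share a vertex, and in a plain graph deleting that vertex destroys both. We do not know how to handle these configurations in general.

Second, is it decidable whether a given set $\mathcal H$ admits a quad? Our algorithm for a fixed $\mathcal H$ uses a finite list of representatives, and we have no computable bound on their order.

Finally, it would be interesting to allow disconnected forbidden graphs, and to determine whether other C13-problems, such as Colouring, Connected Vertex Cover and Matching Cut, have dichotomies for finite sets.

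## References

1. S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12, 1991.
2. H. L. Bodlaender and B. van Antwerpen-de Fluiter. Reduction algorithms for graphs of small treewidth. *Inf. Comput.* 167, 2001.
3. Y. Cao, J. Chen and Y. Liu. On feedback vertex set: new measure and new structures. *Algorithmica* 73, 2015.
4. R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk and M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. *SIAM J. Comput.* 45, 2016.
5. T. Eagling-Vose, J. Jooken, F. Lucke, B. Martin and D. Paulusma. Colouring graphs without a subdivided H-graph: a full complexity classification. arXiv:2512.09859.
6. T. Feder. Fanout limitations on constraint systems. *Theoret. Comput. Sci.* 255, 2001.
7. M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.
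8. S. Iwata and Y. Kobayashi. A weighted linear matroid parity algorithm. *SIAM J. Comput.* 51, 2022. arXiv:1905.13371.
9. M. Johnson, B. Martin, J. J. Oostveen, S. Pandey, D. Paulusma, S. Smith and E. J. van Leeuwen. Complexity framework for forbidden subgraphs I: the framework. *Algorithmica* 87, 2025.
10. M. Johnson, B. Martin, S. Pandey, D. Paulusma, S. Smith and E. J. van Leeuwen. Complexity framework for forbidden subgraphs III: when problems are tractable on subcubic graphs. *MFCS 2023*. arXiv:2305.01104.
11. K. Kawarabayashi and M. Thorup. The minimum $k$-way cut of bounded size is fixed-parameter tractable. *FOCS 2011*.
12. D. Lokshtanov, M. S. Ramanujan, S. Saurabh and M. Zehavi. Reducing CMSO model checking to highly connected graphs. *ICALP 2018*.
13. H. Perfect. Applications of Menger's graph theorem. *J. Math. Anal. Appl.* 22, 1968.
14. S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolin.* 15, 1974.
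15. R. Rado. A theorem on independence relations. *Quart. J. Math.* 13, 1942.
16. E. Speckenmeyer. *Untersuchungen zum Feedback Vertex Set Problem in ungerichteten Graphen*. PhD thesis, Paderborn, 1983.
17. S. Ueno, Y. Kajitani and S. Gotoh. On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three. *Discrete Math.* 72, 1988.
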